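\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\F}{{\mathbb{F}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cG}{{\mathcal{G}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cS}{{\mathcal{S}}}
\newcommand{\fB}{{\mathfrak{B}}}
\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\fh}{{\mathfrak{h}}}
\newcommand{\fm}{{\mathfrak{m}}}
\newcommand{\fn}{{\mathfrak{n}}}
\newcommand{\Xs}{X_{\mathrm{ss}}}
\newcommand\Irr{\operatorname{Irr}}
\newcommand\Ind{\operatorname{Ind}}
\newcommand\Sh{\operatorname{Sh}}
\newcommand\Wh{\operatorname{Wh}}
\newcommand\sgn{\operatorname{sgn}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
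\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Kawanaka's conjecture in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group over $\F_q$ with connected center.
In good characteristic, the generalized Gelfand--Graev characters form a
$\Z$-basis of the unipotently supported virtual characters of $G(\F_q)$
(Kawanaka's conjecture). In bad characteristic there are too few of them.
We construct the missing characters, by induction from explicit
$p$-subgroups, and obtain such a basis for every prime $p$ and every power
$q$ of $p$. Its matrix of scalar products with a suitable set of
irreducible characters is unitriangular.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected reductive algebraic group over $\overline{\F}_p$
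with connected center, and let $F\colon G\to G$ be the Frobenius map for an
$\F_q$-structure. The values of the irreducible characters of $G^F$ at
unipotent elements are encoded in the lattice of those virtual characters
which vanish at all other elements. By Brauer's induction theorem, this
lattice is spanned by characters induced from $p$-subgroups. For good $p$,
Kawanaka \cite{K1} attached such an induced character to each unipotent
class of $G^F$, the character of a {\em generalized Gelfand--Graev
representation} (GGGR), and conjectured that these form a $\Z$-basis. Geck
and H\'ezard \cite{GH} proved this for large $p$ and $q$, using Lusztig's
work \cite{L92} on unipotent supports. Taylor \cite{T16} extended the
underlying theory to good primes.

Much less is known when $p$ is bad. Geck \cite{G21} proposed a definition
of GGGR's in this case, for certain weighted Dynkin diagrams, and Dong and
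Yang \cite{DY} proved the non-degeneracy statement on which it rests. The
multiplicity formulae which make GGGR's useful have not been available for
these representations; see, for example, the introduction of \cite{Ro}.
Moreover, they cannot give a basis. If $G$ is simple and $p$ is bad, then
$G^F$ has at least two classes of regular unipotent elements, while the
ordinary Gelfand--Graev character is the only one of these characters which
is non-zero on them.

The purpose of this paper is to prove a form of Kawanaka's conjecture {\em
for all $p$ and $q$}; see Theorem~\ref{main}. Each member of our basis is
induced from an irreducible character of a group $RU_1^F$. Here $U_1$ is
the unipotent group used by Kawanaka, formed in a Levi subgroup $M$ and
enlarged by the unipotent radical of a parabolic subgroup, and $R$ is a
Sylow $p$-subgroup of the stabiliser of a generic linear form. For good $p$
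we have $R=1$, and we get the Harish-Chandra induction of a GGGR of $M$.
For bad $p$, the characters of $R$ supply what was missing. The idea of
letting the stabiliser act is Kawanaka's \cite{K3}; it was developed in good
characteristic by Brunat, Dudas and Taylor \cite{BDT}.

As in \cite{GH}, we find irreducible characters whose scalar products with
the proposed basis form a unitriangular matrix. The methods used there and
in \cite{BDT} depend on the Fourier transform on the Lie algebra, and we
replace them by three other arguments. After the combinatorial preparations
in Section~2, we show in Section~3 that certain sums of multiplicities do
not depend on the characteristic. In Section~4, an integrality argument
shows that the relevant stabilisers do not degenerate at bad primes; this
gives an analogue of Lusztig's formula for the average multiplicity. In
Section~5, we pass from the average to the individual multiplicities, using
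the fact that Asai's twisting operator is unitary. The theorem is deduced
in Section~6, together with an integral basis for the restrictions of all
characters to the unipotent elements.

The count in Proposition~\ref{select} rests on known tables. We do not
treat the Suzuki and Ree groups, or groups with disconnected center. Among
simple groups in bad characteristic, the latter restriction only excludes
the simply connected groups $E_6$ for $p=2$ and $E_7$ for $p=3$.

\section{Families, nilpotent orbits and Levi subgroups}

Until Theorem~\ref{main}, the group $G$ is simple of adjoint type. If $p=2$
we replace type $B_n$ by type $C_n$, which gives the same finite groups.
Fix an $F$-stable maximal torus $T$ in an $F$-stable Borel subgroup, and
let $\sigma$ be the graph automorphism induced by $F$. Let $G_0$ be the
complex group with the same root datum. By an {\em orbit} we mean a
$\sigma$-stable nilpotent orbit $\cO$ of $G_0$. The component group
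$A(\cO)$ of a centraliser is an elementary abelian $2$-group or one of
$\fS_3,\fS_4,\fS_5$. The last two occur only for distinguished orbits. If
$\cO$ is special, $\bar A(\cO)$ denotes Lusztig's canonical quotient
\cite[13.1]{L84}.

By \cite[4.23]{L84}, $\Irr(G^F)$ is partitioned into {\em families}
$\Irr_{s,\cF}(G^F)$, where $s$ is a semisimple element of the dual group
and $\cF$ is a family of characters of the Weyl group of its centraliser.
Let $1/n_\rho$ be the leading coefficient of the degree polynomial of
$\rho\in\Irr(G^F)$. Within a family $\cS$ these polynomials have the same
degree. The numbers $1/n_\rho$ form a row of a unitary Fourier matrix
\cite[4.26]{L84}, so
\begin{equation}\label{unit}
\sum_{\rho\in\cS} n_\rho^{-2}=1.
\end{equation}
For $\rho\in\Irr_{s,\cF}(G^F)$ put $\cO_\rho=\Phi(s,\cF\otimes\sgn)$. Here
$\Phi$ is the map of \cite[13.3]{L84} and \cite[\S2]{GH}, always formed
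with the Springer correspondence of $G_0$. For large $p$, $\cO_\rho$ is the
wave front set of $\rho$.

We regard $s$ as an element of $X(T)\otimes\Q/\Z$. The multiplicities of
$\rho$ in the Deligne--Lusztig characters $R_w^s$ depend only on $s$, on
$q$ modulo the order of $s$, and on the combinatorial parameter of $\rho$.
We call these data the {\em label} of $\rho$. The same label defines a
character for every prime power congruent to $q$ modulo the order of $s$.
We shall use this both for large primes and for suitable powers of $q$.

For a finite group $\cG$, let $k_p(\cG)$ be the number of conjugacy classes
of commuting pairs $(a,b)$ in $\cG$ such that $b$ is a $p$-element.

\begin{prop}\label{select}
There is a set $\Omega_p$ of orbits and, for each $\cO\in\Omega_p$, a
family $\cS_\cO\subseteq\Irr(G^F)$ and a finite group $\cG_\cO$, with the
following properties.
\begin{itemize}
\item[(a)] We have $\cO_\rho=\cO$ for $\rho\in\cS_\cO$. Some
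$\rho\in\cS_\cO$ has $n_\rho=|\cG_\cO|$, and all of them do if $\cG_\cO$ is
abelian.
\item[(b)] The number of unipotent classes of $G^F$ is
$\sum_{\cO\in\Omega_p}k_p(\cG_\cO)$.
\item[(c)] Each $\cO\in\Omega_p$ falls under one of the following cases. In
the last three, $\cS_\cO$ consists of unipotent characters and
$\cG_\cO=\bar A(\cO)$.
\begin{itemize}
\item[(I)] $\cG_\cO=A(\cO)$.
\item[(II)] $p=2$, $G$ is of type $C_n$ or $D_n$, and $\sigma^2=1$.
\item[(III)] $p=2$, $G$ is of type $F_4$, $E_7$ or $E_8$, $|A(\cO)|=2$ and
$\cG_\cO=1$.
\item[(IV)] $p=3$, $G$ is of type $E_8$, $\cO=E_8(b_6)$, $A(\cO)=\fS_3$ and
$|\cG_\cO|=2$.
\end{itemize}
\end{itemize}
\end{prop}

\begin{proof}
By results of Lusztig and H\'ezard \cite{L84}, \cite{L09}, \cite{He}, every
orbit $\cO$ is of the form $\Phi(s,\cF)$ with $s$ isolated and with
Lusztig's group $\cG_\cF$ isomorphic to $A(\cO)$; see
\cite[Prop.~2.4]{GH}, and the proof of \cite[Prop.~4.3]{GH} for the value
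of $n_\rho$. If the order of $s$ is prime to $p$, the family attached to
$(s,\cF\otimes\sgn)$ satisfies (a) and (I). For good $p$ we take all
orbits. Then $p$ does not divide $|A(\cO)|$, and (b) is the usual
parametrization of unipotent classes.

In the situation of (II) we take the special orbits and the unipotent
families. As $\bar A(\cO)$ is a $2$-group, the sum in (b) is the number of
unipotent characters. For $p=2$ this equals the number of unipotent
classes \cite{L77}.

In the remaining cases we use the tables of \cite{L09} and \cite{He}; for
the non-special orbits, see also \cite[Table~1]{G21}. The element $s$ can be
taken of order a power of $2$, except for the following orbits.
\begin{itemize}
\item Order $3$: $A_1$ in $G_2$; $\tilde A_2{+}A_1$ in $F_4$; $2A_2{+}A_1$
in $E_6$, $E_7$ and $E_8$; $A_5{+}A_1$ in $E_7$; and $2A_2{+}2A_1$,
$E_6(a_3){+}A_1$, $E_6{+}A_1$, $E_8(b_6)$ in $E_8$.
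\item Order $5$: $A_4{+}A_3$ in $E_8$.
\item Order $6$: $A_5{+}A_1$ in $E_8$.
\end{itemize}
For $p=3,5$ we take the orbits for which $s$ has order prime to $p$; for
$E_8$ and $p=3$ we add $E_8(b_6)$ with its unipotent family. For $p=2$ we
take the orbits listed under orders $3$ and $5$, and all other special
orbits with their unipotent families. The latter fall under (I) or (III).
The table shows how often each group $\cG_\cO$ occurs.
\[
\begin{array}{lc|ccccc|c}
G & p & 1 & \Z/2 & \fS_3 & \fS_4 & \fS_5 & \sum k_p(\cG_\cO)\\ \hline
{}^3\!D_4 & 2 & 4 & 1 & & & & 8\\
G_2 & 2 & 3 & & 1 & & & 8\\
 & 3 & 3 & & 1 & & & 9\\
F_4 & 2 & 9 & 2 & & 1 & & 35\\
 & 3 & 8 & 6 & & 1 & & 28\\
E_6,\,{}^2\!E_6 & 2 & 15 & 2 & 1 & & & 28\\
 & 3 & 17 & 2 & 1 & & & 27\\
E_7 & 2 & 26 & 9 & 2 & & & 72\\
 & 3 & 30 & 11 & 2 & & & 64\\
E_8 & 2 & 27 & 18 & 5 & & 1 & 146\\
 & 3 & 34 & 25 & 5 & & 1 & 127\\
 & 5 & 37 & 25 & 6 & & 1 & 117
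\end{array}
\]
For $\Z/2,\fS_3,\fS_4,\fS_5$, the values of $k_2$ are $4,5,18,22$, those of
$k_3$ are $2,6,8,13$, and those of $k_5$ are $2,3,5,12$. The last column
agrees with the known numbers of unipotent classes; see
\cite[Chap.~22]{LS}.
\end{proof}

Similar selections of families, by the order of $s$, occur in the theory of
basic sets for bad primes \cite{Ch}.

Next we move each orbit into a Levi subgroup in which its reductive
centraliser is a finite extension of a torus.

\begin{lem}\label{levi}
Let $\cO\in\Omega_p$. There are a $\sigma$-stable standard Levi subgroup
$M_0\subseteq G_0$ and a $\sigma$-stable nilpotent orbit
$\cO_M\subseteq\cO$ of $M_0$, with reductive centraliser $C_0$ in $M_0$,
such that $S=C_0^\circ$ is a torus and $A_0=C_0/S$ has the following
property. In cases {\rm (I)} and {\rm (IV)}, the map $A_0\to A(\cO)$ is
bijective. In cases {\rm (II)} and {\rm (III)}, the map
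$A_0\to\bar A(\cO)$ is surjective.
\end{lem}

\begin{proof}
In cases (I) and (IV), let $C$ be the centraliser in $G_0$ of an
$\mathfrak{sl}_2$-triple for $\cO$, and let $\nu$ be the sum of the
positive coroots of $C^\circ$. Conjugate so that $\nu$ is dominant, and let
$M_0$ be its centraliser. Then $C_0=C\cap M_0$ is the normaliser in $C$ of a
Borel subgroup of $C^\circ$ and a maximal torus of it. So it meets every
component of $C$ in one coset of that torus. The construction is canonical,
hence $\sigma$-stable.

In case (III), let $M_0$ be the Bala--Carter Levi subgroup of $\cO$. Then
$S$ is its connected center and $|A_0|\leq2$.

In case (II), consider the partition of $\cO$. Call a part {\em relevant}
if it is even in type $C$, or odd in type $D$. The {\em height} of a part
$r$ is the number of parts which are at least $r$. A relevant part of even
height is {\em markable}. If there are $t$ distinct markable parts, then
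$\bar A(\cO)$ has order $2^t$ in type $C$, and $2^{\max(t-1,0)}$ in type
$D$. It is generated by the standard generators attached to these parts in
type $C$, and by their products in pairs in type $D$; see \cite{So} and
\cite[\S3.4]{Ac}.

Form a partition $\pi$ by keeping one copy of each relevant part of odd
multiplicity and two copies of each markable part of even multiplicity.
The discarded parts come in equal pairs $(r,r)$, and each pair gives a
factor $\mathrm{GL}_r$ of $M_0$, with its regular orbit. The remaining
factor is symplectic or orthogonal, with the orbit $\pi$. All
multiplicities in $\pi$ are at most $2$, and every markable part occurs in
$\pi$. The assertions follow.
\end{proof}

\section{Multiplicities and change of characteristic}

Fix $\cO\in\Omega_p$ and the data of Lemma~\ref{levi}. Let $M$ be the
corresponding standard Levi subgroup of $G$, and $U_P$ the unipotent radical
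of the standard parabolic subgroup with Levi complement $M$. The weighted
Dynkin diagram of $\cO_M$ gives a cocharacter $x$ of $T$ and a grading
$\fm=\bigoplus\fm(i)$ of the Lie algebra of $M$. Let $L=C_M(x)$. For
$i\geq1$, let $U_i$ be generated by $U_P$ and the root subgroups of $M$ of
degree at least $i$. Put
\[ X=\fm(2)^*,\qquad h=\tfrac12\dim\fm(1).\]
Since $U_2/U_3\cong\fm(2)$, each $\lambda\in X$ is a homomorphism
$U_2\to\mathbb{G}_a$. Fix a non-trivial additive character $\psi$ of
$\F_q$. For $\lambda\in X^F$ and a class function $f$ on $G^F$, put
\[ \psi_\lambda=\psi\circ\lambda\in\Irr(U_2^F),\qquad
m_f(\lambda)=q^{-h}\langle f|_{U_2^F},\psi_\lambda\rangle .\]

Let $L^\perp$ be generated by the derived group of $L$ and the cocharacters
of $T$ orthogonal to $x$. Let $\Xs\subseteq X$ be the semistable locus for
$L^\perp$. (If $x=0$, then $M=T$ and we put $\Xs=X=\{0\}$.) All these
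objects are defined over $\Z$. In characteristic $0$, and for large $p$,
the set $\Xs$ is the dense $L$-orbit, with stabiliser $C_0$; see \cite{CP}.

\begin{lem}\label{ss}
{\rm (a)} There is a primitive polynomial $\Delta\in\Z[X]$ such that
$\Xs=\{\Delta\neq0\}$ in every characteristic. The set $\Xs$ contains a
unique closed $L$-orbit.

{\rm (b)} A primitive $L$-semi-invariant in $\Z[X]$ has no zero on $\Xs$.

{\rm (c)} For $\lambda\in\Xs$, the alternating form $\lambda([\;,\;])$ on
$\fm(1)$ is non-degenerate.
\end{lem}

\begin{proof}
We may assume $x\ne0$. Since $L$ has a dense orbit in characteristic $0$,
the ring of $L^\perp$-invariants in $\Z[X]$ is $\Z[\Delta]$, for a
primitive homogeneous $\Delta$. By Seshadri \cite{Se}, the semistable locus
commutes with base change, and so does the quotient up to a bijection on
geometric points. This gives (a). A semi-invariant has no zero on the dense
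orbit in characteristic $0$, so it divides a power of $\Delta$. Gauss's
lemma now gives (b).

An orbit whose reductive centraliser has a torus as identity component is
special, by the tables in \cite[\S13.1]{Ca}. Dong and Yang \cite{DY} have
shown that, for a special orbit, the form in (c) has determinant $\pm1$ for
some integral $\lambda$. So its Pfaffian is primitive, and (b) applies.
\end{proof}

By (c), for $\lambda\in\Xs^F$ there is a unique irreducible character of
$U_1^F$ above $\psi_\lambda$, and its degree is $q^h$; see \cite[\S2]{G21}.
Hence $m_\rho(\lambda)$ is a non-negative integer for
$\rho\in\Irr(G^F)$.

Let $\Psi$ be a $\sigma$-stable {\em ideal} of positive roots, that is, a
set closed under the addition of positive roots. Let $U_\Psi$ be the
product of the corresponding root subgroups.

\begin{lem}\label{ideal}
The dimension of the space of $U_\Psi^F$-fixed vectors in a representation
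affording $\rho$ is the value at $q$ of a rational function which depends
only on $\Psi$ and the label of $\rho$.
\end{lem}

\begin{proof}
Let $f$ be the permutation character of $G^F$ on the cosets of $U_\Psi^F$.
As $U_\Psi$ is normal in the Borel subgroup, the Bruhat decomposition
expresses $\langle f,f\rangle$ as a rational function of $q$ which does not
depend on $p$.

The same holds for $\langle f,R_w^s\rangle$, which is the average over
$U_\Psi^F$ of the Green function $Q_w$. Indeed, by \cite{L90} and
\cite[II, Theorem~5.5]{Sh}, the sum of $Q_w$ over $U_\Psi^F$ is the trace of
$wF$ on $H_c^*(Z)$, where
\[ Z=\{(u,B')\mid u\in U_\Psi,\ B'\mbox{ a Borel subgroup containing }u\}\]
and $w$ acts through the Springer action. The Schubert cells give a paving
of $Z$ by affine spaces over $\Z$. So the groups $H^*_c(Z)$ form a constant
sheaf on $\operatorname{Spec}\Z[1/\ell]$, and $F$ acts on $H_c^{2i}(Z)$ as
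$q^i\sigma$. The action of $w$ is also defined over $\Z[1/\ell]$. To see
this, take the closure of the graph of $w$ over the regular semisimple
locus. It defines an endomorphism of the Grothendieck--Springer sheaf. On
each fibre this agrees with $w$ on a dense open set, hence everywhere.

Thus the squared norms of $f$ and of its uniform projection are both given
by rational functions of $q$ independent of $p$. By Precup and Sommers
\cite{PS}, over $\mathbb{C}$ the direct image of the constant sheaf on
$G\times^B\operatorname{Lie}(U_\Psi)$ involves only local systems which
occur in the Springer correspondence. The same then holds for large $p$,
where it shows that $f$ is uniform. So the two rational functions coincide,
and $f$ is uniform for every $p$. Consequently $\langle\rho,f\rangle$ can be
computed from the uniform projection of $\rho$.
\end{proof}

For a cocharacter $\nu$ of $T\cap L^\perp$, let $X_{\nu\geq0}$ be the sum
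of the weight spaces of $X$ on which $\nu$ is non-negative.

\begin{prop}\label{indep}
Let $\nu$ be $\sigma$-fixed and dominant for $L$. Then the sum of
$m_\rho(\lambda)$ over $(\Xs\cap X_{\nu\geq0})^F$ is the value at $q$ of a
rational function which depends only on $\cO$, $\nu$ and the label of
$\rho$.
\end{prop}

\begin{proof}
A point of $X_{\nu\geq0}$ is semistable if and only if its projection to
the fixed space $X^\nu$ is. By Kempf's theorem \cite{Ke}, this can be
tested with the centraliser $L'$ of $\nu$ in $L^\perp$.

We apply to $X^\nu$ the stratification of Hesselink and Kirwan \cite{Hs},
\cite{Ki}, as is done for point counts in \cite{CP}. The rational points of
an unstable stratum form a disjoint union of translates $gY^\circ$, with
$g\in L'^F/Q^F$. Here $Q$ is a standard parabolic subgroup, $Y$ is a
$Q$-stable sum of weight spaces defined by an inequality, and $Y^\circ$ is
the inverse image in $Y$ of the semistable locus for a smaller
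representation of the Levi quotient of $Q$. By induction, the
characteristic function of the rational semistable points is an integral
combination of functions
\[ \sum_{g\in L'^F/Q^F}1_{gY^F},\]
where the weights of $Y$ form a set closed under adding positive roots of
$L'$. The combination depends only on the weights and on $\sigma$.

Let $Y'$ be the inverse image of such a $Y$ in $X_{\nu\geq0}$. Then
$q^h\sum_{\lambda\in Y'^F}m_\rho(\lambda)$ is the dimension of the space of
vectors fixed by the rational points of the common kernel of all
$\lambda\in Y'$. That kernel is a group $U_\Psi$ as above, so
Lemma~\ref{ideal} applies.
\end{proof}

We now evaluate these sums in large characteristic. For $\lambda\in\Xs^F$,
let $C_\lambda$ be the stabiliser of $\lambda$ in $L$, with its reduced
structure, and put $A_\lambda=C_\lambda/C_\lambda^\circ$. The symbol $\sum'$
denotes a sum over representatives of the $L^F$-orbits in $\Xs^F$.

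\begin{prop}\label{large}
Assume that $p$ is large and $\dim\cO_\rho\leq\dim\cO$. If
$\cO_\rho\neq\cO$, then $m_\rho$ vanishes on $\Xs^F$. If $\rho$ has the
label of a member of $\cS_\cO$, then $m_\rho(\lambda)\leq|A(\cO)|$ for
$\lambda\in\Xs^F$, and
\begin{equation}\label{moment}
{\sum_\lambda}'\,\frac{m_\rho(\lambda)}{|A_\lambda^F|}=\frac1{n_\rho}.
\end{equation}
\end{prop}

\begin{proof}
Use the Killing form to regard $\lambda$ as a nilpotent element of $\fm$.
Let $\gamma_\lambda$ be the character of its GGGR in $G^F$, and let
$\gamma'_\lambda$ be the Harish-Chandra induction of its GGGR in $M^F$.
Then $m_\rho(\lambda)=\langle\rho,\gamma'_\lambda\rangle$. We claim that
$\gamma'_\lambda-\gamma_\lambda$ is a linear combination of characters of
GGGR's attached to orbits strictly above $\cO$. (Compare \cite{GGS} for
local fields.)

Each of the two characters is induced from the linear character defined by
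$\lambda$ on some group $\exp(\fh)^F$. Transport it to the Lie algebra. Up
to a common factor and the choice of $\psi$, its Fourier transform at $\xi$
is the number of $g\in G^F$ with $g\xi\in\lambda+\fh^\perp$; see
\cite[\S2]{L92}. For $\gamma_\lambda$, the nilpotent elements of
$\lambda+\fh^\perp$ lie in orbits at or above $\cO$. Those which are
rational and lie in $\cO$ are $q^{\dim\cO/2}$ conjugates of $\lambda$ under
$G^F$.

The same is true for $\gamma'_\lambda$. To see this, write an element of
$\lambda+\fh^\perp$ as $y+n$ with $y\in\fm$ and
$n\in\fn=\operatorname{Lie}(U_P)$. If it is nilpotent, then $y$ lies in the
closure of its orbit, and the $M$-orbit of $y$ is at or above $\cO_M$. If
$y+n\in\cO$, it follows that $y\in\cO_M$. Every element of $y+\fn$ is
$U_P$-conjugate into the Slodowy slice at $y$. So $(y+\fn)\cap\cO=U_Py$,
an affine space of dimension $(\dim\cO-\dim\cO_M)/2$. The count for $M$
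then gives the count for $G$. The Fourier transforms of the characters of
the GGGR's, restricted to the nilpotent cone, form a triangular basis.
This proves the claim.

By \cite[Theorem~11.2]{L92}, we now have
$m_\rho(\lambda)=\langle\rho,\gamma_\lambda\rangle$, and this vanishes if
$\cO_\rho\neq\cO$. If $\cO_\rho=\cO$, parametrize the rational forms of
$\cO$ by elements $a\in A(\cO)$. Then the average of
$\langle\rho,\gamma_a\rangle$ over $A(\cO)$ is $1/n_\rho$; see also
\cite[Remark~3.8]{GM}. This gives the bound. The left side of
\eqref{moment} is the average of the same function over $A_0$. So we are
done in cases (I) and (IV).

In cases (II) and (III), we may assume that $F$ acts trivially on $A(\cO)$.
For $E\in\Irr(A(\cO))$, let $\gamma_E$ be the average of
$\overline{E(a)}\gamma_a$. The average of the $\gamma_a$ over $A_0$ is
$\sum_E\dim(E^{A_0})\gamma_E$. By \cite[\S7]{L92}, $\gamma_E$ lies in the
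block of $(\cO,E)$ in the generalized Springer correspondence. For the same
reason the average of the $\gamma'_\lambda$ is uniform. So, by the claim,
$E^{A_0}\neq0$ only if $E$ occurs in the ordinary Springer correspondence.

For such $E$, the number $\langle\rho,\gamma_E\rangle$ is a multiple of the
scalar product of the Alvis--Curtis dual of $\rho$ with the characteristic
function of $(\cO,E)$; see \cite[(2.4a)]{G99} and the proof of
\cite[Prop.~4.3]{GH}. That function is uniform. Hence
$\langle\rho,\gamma_E\rangle=0$ unless the Springer representation of
$(\cO,E)$ belongs to the family of the special orbit $\cO$. In that case
$E$ factors through $\bar A(\cO)$, by the definition of the canonical
quotient. Since $A_0$ maps onto $\bar A(\cO)$, only $E=1$ contributes. The
two averages are therefore equal.
\end{proof}

\begin{cor}\label{vanish}
Let $p$ be arbitrary.

{\rm (a)} If $\dim\cO_\rho\leq\dim\cO$ and $\cO_\rho\neq\cO$, then
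$m_\rho(\lambda)=0$ for all $\lambda\in\Xs^F$.

{\rm (b)} If $\rho\in\cS_\cO$, then
$q^{\dim S}|L^F|^{-1}\sum_{\lambda\in\Xs^F}m_\rho(\lambda)$ is the value at
$q$ of a rational function, depending only on the label of $\rho$, whose
limit at infinity is $1/n_\rho$.
\end{cor}

\begin{proof}
Apply Proposition~\ref{indep} with $\nu=0$, and evaluate at large primes by
Proposition~\ref{large}. For (a), note that all terms of the sum are
non-negative.
\end{proof}

\section{Stabilisers in bad characteristic}

For a general orbit, $\Xs$ can break up into several $L$-orbits when $p$ is
bad. This does not happen for the data that we have chosen.

\begin{prop}\label{stab}
The set $\Xs$ is a single $L$-orbit. If $C$ is the stabiliser of one of its
points, then $C^\circ$ is a torus of dimension $\dim S$. The group
$A=C/C^\circ$ is elementary abelian of order $|\cG_\cO|$ in case
{\rm (II)}, and is a subquotient of $A_0$ in the other cases.
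\end{prop}

\begin{proof}
Consider case (II) first. We may work with $\mathrm{Sp}_{2n}$ or
$\mathrm{SO}_{2n}$, as the isogeny to $G$ is bijective. The factors
$\mathrm{GL}_r$ of $M$ only contribute their centers to $C$. For the factor
with partition $\pi$, a point of $X$ is a chain of linear maps
\[ \cdots\to V_{i+4}\to V_{i+2}\to V_i,\]
where $\dim V_j$ is the number of parts of $\pi$ larger than $j$, together
with a quadratic form on $V_i$. In type $C$ we have $i=1$ and the form is
variable. In type $D$ we have $i=0$ and the form is fixed and
non-degenerate.

The discriminants of the pulled-back forms are primitive semi-invariants,
provided that we use half-discriminants in odd dimension. By
Lemma~\ref{ss}(b), a semistable point therefore gives a flag of
non-singular subspaces of $V_i$. By the construction of $\pi$, every even
number up to $\dim V_i$ occurs as a dimension in this flag. So $V_i$ is an
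orthogonal sum of $t$ planes and possibly one line, and some of the planes
carry a marked non-singular line. All such configurations are conjugate.
Each plane contributes to the stabiliser a factor $\mathrm{O}_2$ if it is
unmarked, and a factor $\Z/2$ if it is marked. In type $D$ we must pass to
the subgroup of index $2$ if $t>0$. This proves the assertions in case (II).

Now consider the other cases. The assertions are geometric, so we may
conjugate and assume that $S\subseteq T$. Then $x$ belongs to a
distinguished orbit of the Levi subgroup $C_M(S)$. Choose a point
$\lambda\in X^S$ which is semistable and has a closed orbit for this Levi
subgroup. It has the same two properties for $L^\perp$. Otherwise Kempf's
optimal cocharacter \cite{Ke} could be chosen to commute with $S$, a
contradiction. So its stabiliser $C$ has a reductive identity component.

The torus $S$ is maximal in $C$. Indeed, if a larger subtorus $S'$ of $T$
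fixed a semistable point, then $\Delta$ would be non-zero on $X^{S'}$, and
$S'$ would fix a semistable point in characteristic $0$ too.

Thus $H=N_L(S)/S$ acts on $X^S$ with a finite stabiliser at $\lambda$, and
$\dim H=\dim X^S$. Lift $\lambda$ to the ring of Witt vectors of
$\overline{\F}_p$. The orbit map $H\to X^S$ is a quasi-finite map between
smooth schemes of the same dimension, so it is flat. Hence the stabiliser
of the lift is a quasi-finite flat group scheme with generic fibre $A_0$.
Its finite part gives a surjection from a subgroup of $A_0$ onto
$N_C(S)/S$. In particular,
\begin{equation}\label{divides}
|W(C^\circ)|\cdot|A|\quad\mbox{divides}\quad|A_0|,
\end{equation}
where $W(C^\circ)$ is the Weyl group of $C^\circ$.

It remains to show that $C^\circ=S$. For then the orbit of $\lambda$ has
dimension $\dim X$, so it is both open and closed in $\Xs$. The equality is
clear if $S$ is central in $M$. We may therefore assume that we are in case
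(I), that $A_0$ is elementary abelian or $\fS_3$, and that $W(C^\circ)$
contains a reflection.

Suppose that $p$ is odd. Lift the reflection to an element $a\in A_0$ by
the surjection above. It has even order, so some linear character of $A_0$
takes the value $-1$ on $a$. In characteristic $0$ the variety $L/C_0=\Xs$
has trivial Picard group. So this character extends to a character $\chi$
of $L$. By specialisation, $\chi$ takes the value $-1$ on an element of
$C^\circ$. This is impossible, since $\chi$ is trivial on the maximal torus
$S$.

Suppose that $p=2$. We may assume that $F$ is split, that $q$ is large,
and that $\rho\in\cS_\cO$ has $n_\rho=|A_0|$. Let $\fB$ be the vectorial
building of $L^\perp$ over $\F_q$; its points are equivalence classes of
real cocharacters. Subdivide each apartment into relatively open cones,
using the hyperplanes of the roots of $L$ and of the weights of $X$. For
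$\mu\in\Xs^F$, let $\fB_\mu$ be the union of the cones on which all weights
occurring in $\mu$ are non-negative. It is closed and convex. Put
\[ w(\mu)=\sum_{c\subseteq\fB_\mu}(-1)^{\dim c},\qquad
\Sigma=\frac1{|L^F|}\sum_{\mu\in\Xs^F}w(\mu)\,m_\rho(\mu).\]
Interchanging the sums and applying Proposition~\ref{indep} to each
dominant cone, we see that $\Sigma$ is a rational function of $q$ which
does not depend on $p$.

The number $-w(\mu)$ is the reduced Euler characteristic of the unit sphere
of $\fB_\mu$. If the orbit of $\mu$ is not closed, there is a rational
cocharacter in $\fB_\mu$ whose limit leaves the orbit \cite{Ke}. It has no
opposite in $\fB_\mu$, since two opposite points would yield an equivalent
cocharacter fixing $\mu$. So the sphere is contractible along geodesics,
as in \cite{Sr}, and $w(\mu)=0$. If the orbit is closed, every rational
cocharacter in $\fB_\mu$ is equivalent to a cocharacter of $C_\mu$, by
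\cite[Theorem~3.3]{BMRT}. So $\fB_\mu$ is the building of $C_\mu^\circ$.
The Solomon--Tits theorem gives $w(\mu)=(-1)^r|C_\mu^{\circ F}|_p$, where
$r$ is the $\F_q$-rank of $C_\mu^\circ$. Thus $\Sigma$ is a sum, over the
rational forms of the closed orbit, of the terms
\begin{equation}\label{terms}
\frac{m_\rho(\mu)}{|A_\mu^F|\cdot(-1)^r|C_\mu^{\circ F}|_{p'}}.
\end{equation}
In characteristic $2$ we conclude that $|A|\,\Sigma$ is a $2$-adic integer.

In large characteristic $C_\mu^\circ$ is a torus, and
$(-1)^r|C_\mu^{\circ F}|$ is a polynomial in $q$ with constant term $1$.
The numerators in \eqref{terms} are bounded, hence constant along an
infinite set of primes. This determines the rational function $\Sigma$, and
by \eqref{moment} its value at $0$ is $1/n_\rho$. So, for a large power $q$
of $2$, the number $\Sigma$ has the same $2$-adic valuation as $1/|A_0|$.
It follows that the $2$-part of $|A_0|$ divides $|A|$. By \eqref{divides},
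$|W(C^\circ)|$ is odd, a contradiction.
\end{proof}

We shall use Shoji's theorem \cite{Sh}: the span of a family of irreducible
characters is also the span of the characteristic functions of the
$F$-stable character sheaves in the corresponding family. It holds in all
characteristics, since the cleanness on which it depends was established in
general by Lusztig \cite{L12}.

\begin{prop}\label{first}
Formula \eqref{moment} holds for all $p$ and $q$ and all $\rho\in\cS_\cO$.
\end{prop}

\begin{proof}
For a class function $f$, put $e(f)=\sum'_\lambda m_f(\lambda)/|A_\lambda^F|$.
Consider the powers $F^m$, where $m\equiv1$ modulo a suitable integer, so
that $\sigma$ and all labels are unchanged. By Proposition~\ref{stab} and
Corollary~\ref{vanish}(b), the sum
\[ {\sum_\lambda}'\,\frac{m_\rho(\lambda)}{|A_\lambda^{F^m}|}\cdot
\frac{q^{m\dim S}}{|C_\lambda^{\circ F^m}|}\]
tends to $1/n_\rho$. The second factors tend to $1$, and $e(\rho)$ has a
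bounded denominator. So $e(\rho)=1/n_\rho$ for all large $m$.

We must descend to $m=1$. The degree of $\rho$ is determined by its uniform
projection. Hence there is a combination $\Theta=\sum_w\beta_wR_w^s$, with
constants $\beta_w$ independent of $m$, such that
$\langle\rho,\Theta\rangle=1/n_\rho$ for all $\rho$ in the family. Let $f$
be the characteristic function, with respect to $F^m$, of an $F$-stable
character sheaf in the corresponding family. By Shoji's theorem,
$e(f)=\langle f,\Theta\rangle$ for all large $m$. Now
\[ q^{mh}\,|L^{F^m}|\,|U_2^{F^m}|\;e(f)=
\sum_{(\lambda,t,u)}f(u)\,\overline{\psi(\operatorname{Tr}\lambda(u))},\]
where the sum runs over the $\F_{q^m}$-points with $\lambda\in\Xs$,
$t\in C_\lambda^\circ$ and $u\in U_2$. The $R_w^s$ are also characteristic
functions of complexes \cite{L90}, \cite{Sh}. Clear denominators and apply
the trace formula. The equation $e(f)=\langle f,\Theta\rangle$ then takes
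the form $\sum_ic_i\alpha_i^m=0$ with all $\alpha_i\neq0$. It holds for all
large $m$ in our progression, so it holds for $m=1$. Shoji's theorem for $F$
completes the proof.
\end{proof}

\section{The twisting operator}

For an algebraic group $H$ over $\F_q$, not necessarily connected, put
\[ \cC(H)=\{(y,n)\in H\times H\mid yF(n)y^{-1}=n\}.\]
The group $H$ acts by $g(y,n)=(gyF(g)^{-1},gng^{-1})$, with finitely many
orbits and finite stabilisers. By Lang's theorem, an invariant function on
$\cC(H)$ is a collection of class functions, one on each {\em form}
$H^{yF}$. Here $y$ runs over the $F$-conjugacy classes of $H/H^\circ$. We use
the sum of the usual scalar products; it gives each orbit the weight
$1/|\mbox{stabiliser}|$. The equivariant bijection $(y,n)\mapsto(ny,n)$
defines a unitary operator
\[ (\Sh f)(y,n)=f(ny,n).\]
For connected $H$ this is Asai's twisting operator \cite{As}, or its
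inverse. It commutes with pull-back along homomorphisms, and so also with
the adjoint of pull-back.

The characteristic function of an $F$-stable character sheaf is an
eigenvector of $\Sh$; see \cite[I, \S3]{Sh}. (The action of each $g$ on the
stalk at $g$ defines an automorphism of the sheaf, which is a scalar.) By
Shoji's theorem, the span of $\cS_\cO$ is therefore stable under $\Sh$.

Fix $\lambda\in\Xs^F$, with stabiliser $C$ and component group $A$. Let $K$
be the kernel of $\lambda\colon U_2\to\mathbb{G}_a$, and put $N=CU_1/K$.
Then $N/N^\circ=A$, and $Z=U_2/K$ is a connected central subgroup of $N$.
The forms of $N$ correspond to the $L^F$-orbits in $\Xs^F$. Let $\cH$ be the
space of invariant functions on $\cC(N)$ which transform by $\psi$ under
translation of $n$ by $Z^F$. These translations commute with $\Sh$, by
Lang's theorem in $Z$. We obtain a linear map
\[ \Wh\colon\ \mbox{(span of $\cS_\cO$)}\longrightarrow\cH\]
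by restricting to $CU_1$, averaging over the connected group $K$, and
projecting to $\cH$. Each step commutes with $\Sh$. So both $\Wh$ and its
adjoint $\Wh^*$ commute with $\Sh$.

The space $\cH$ has an orthonormal basis consisting of the irreducible
characters $\chi$ of the forms $N^{yF}$ which lie above $\psi$. For
$\rho\in\cS_\cO$, the function $\Wh\rho$ is the character of the eigenspaces
for the various $\psi_\lambda$. So the matrix of $\Wh$ has non-negative
integer entries. Put
\[ d_\chi=\frac{\chi(1)}{q^h\,|A^{yF}|}\geq\frac1{|A|}.\]
Proposition~\ref{first} says that
\begin{equation}\label{dim}
\sum_\chi d_\chi\langle\Wh\rho,\chi\rangle=\frac1{n_\rho}\qquad
\mbox{for }\rho\in\cS_\cO.
\end{equation}

\begin{lem}\label{one}
Suppose that $d_{\chi_0}=1/|A|$. Then
$|\langle\Sh\chi_0,\chi\rangle|\leq d_\chi$ for all $\chi$. Moreover,
$\Wh^*\chi_0$ is zero or an irreducible character.
\end{lem}

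\begin{proof}
Changing $\lambda$, we may assume that $\chi_0$ lives on the form $y=1$.
Then $F$ acts trivially on $A$, and $\chi_0$ has degree $q^h$. So it is
irreducible on $N^{\circ F}$, and $|\chi_0|^2$ has mean $1$ on each coset of
that subgroup.

Consider the form $N^{yF}$, where $y$ has image $a\in A$. On it,
$\Sh\chi_0$ is supported on the single coset of $N^{\circ yF}$ with image
$a^{-1}$. Its squared norm there is that of $\chi_0$ on the cosets whose
image is conjugate to $a^{-1}$, namely $1/|C_A(a)|$. If $\chi$ lives on this
form, the mean of $|\chi|^2$ over a coset is the trace of an operator of
finite order on the commutant of $N^{\circ yF}$. So it is at most
\begin{equation}\label{mean}
\langle\chi,\chi\rangle_{N^{\circ yF}}\leq(\chi(1)/q^h)^2.
\end{equation}
The Cauchy--Schwarz inequality gives the first assertion.

By \eqref{dim}, the coefficient of $\rho$ in $\Wh^*\Sh\chi_0$ now has
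absolute value at most $1/n_\rho$. Using \eqref{unit}, we obtain
\[ \|\Wh^*\chi_0\|=\|\Sh\Wh^*\chi_0\|=\|\Wh^*\Sh\chi_0\|\leq1.\]
Since $\Wh^*\chi_0$ has non-negative integer coefficients, the second
assertion follows.
\end{proof}

The next argument is modelled on the one which shows that a modular
invariant with trivial vacuum row is a permutation matrix; see \cite{Ga}.

\begin{thm}\label{bij}
Assume that $|A|\leq|\cG_\cO|$. Then $|A|=|\cG_\cO|$, and $\lambda$ can be
chosen so that $F$ acts trivially on $A$. Furthermore, for each conjugacy
class of elements $a\in A$, there is an irreducible character $\xi_a$ of
degree $q^h$ of the form $N^{\circ aF}$, invariant under $N^{aF}$, such that
$\Wh$ is a bijection
\[ \cS_\cO\ \stackrel{\sim}{\longrightarrow}\
\coprod_a\Irr(N^{aF}\mid\xi_a).\]
If $\chi=\Wh\rho$, then $d_\chi=1/n_\rho$.
\end{thm}

\begin{proof}
Let $\rho_0\in\cS_\cO$ have $n_{\rho_0}=|\cG_\cO|$. By \eqref{dim}, we must
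have $|A|=|\cG_\cO|$, and $\chi_0=\Wh\rho_0$ is irreducible with
$d_{\chi_0}=1/|A|$. By Lemma~\ref{one}, $\Wh^*\chi_0=\rho_0$. Let $J$ be the
set of those $\chi$ which occur in some $\Wh\rho$, and put
\[ d=\sum_{\chi\in J}d_\chi\chi,\qquad
e=\sum_{\rho\in\cS_\cO}n_\rho^{-1}\rho .\]
Then $\Wh^*d=e$ and $\|e\|=1$.

The vector $\Sh\rho_0=\Wh^*\Sh\chi_0$ has norm $1$. So all the inequalities
in the proof of Lemma~\ref{one} are equalities:
\[ |\langle\Sh\rho_0,\rho\rangle|=1/n_\rho\quad(\rho\in\cS_\cO),\qquad
|\langle\Sh\chi_0,\chi\rangle|=d_\chi\quad(\chi\in J).\]
On the other hand, $\Sh\chi_0=\Wh\Sh\rho_0$ lies in the span of $J$. Hence
$\|d\|=1$, and $d\leq\Wh e$ coefficientwise. Since
$\langle\Wh e,d\rangle=\langle e,e\rangle=\langle d,d\rangle$, we get
$\Wh e=d$. Thus $\Wh^*\Wh$ fixes the positive vector $e$. Its matrix has
non-negative integer entries and positive diagonal entries, so it is the
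identity. This shows that $\Wh$ is a bijection $\cS_\cO\to J$, with
$d_{\Wh\rho}=1/n_\rho$.

It remains to describe the set $J_a$ of members of $J$ on the form $a$. For
$\chi\in J_a$ we have equality in \eqref{mean}. So the restriction of $\chi$
to $N^{\circ aF}$ is a multiple of one irreducible character of degree
$q^h$. We also have equality in the Cauchy--Schwarz inequality. So on the
coset $a^{-1}$ the function $\chi$ is a non-zero multiple of $\Sh\chi_0$,
and this determines that irreducible character. Call it $\xi_a$. Finally,
$\sum_{\chi\in J_a}d_\chi^2$ is the squared norm of $\Sh\chi_0$ on this
form, which is $1/|C_A(a)|$. Hence
\[ \sum_{\chi\in J_a}(\chi(1)/q^h)^2=|C_A(a)|.\]
By Clifford theory, $J_a$ contains every irreducible character above
$\xi_a$.
\end{proof}

\section{Kawanaka's conjecture}

\begin{defn}\label{defK}
A {\em Kawanaka character} attached to $\cO\in\Omega_p$ is a character
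\[ \Ind_{RU_1^F}^{G^F}(\eta),\]
where $\lambda\in\Xs^F$, the group $R$ is a Sylow $p$-subgroup of
$C_\lambda^F$, and $\eta$ is an irreducible character of the $p$-group
$RU_1^F$ which lies above $\psi_\lambda$.
\end{defn}

If $p$ is good, then $R=1$, and this is the Harish-Chandra induction of the
character of a GGGR of $M^F$. For large $p$, the proof of
Proposition~\ref{large} shows that it differs from the corresponding GGGR
of $G^F$ only by terms attached to larger orbits.

For an arbitrary $G$ with connected center, $G_{\mathrm{ad}}^F$ is a
product of groups of the kind considered so far. We take products of the
pairs $(RU_1^F,\eta)$ for the factors, lift them to $G^F$, and call the
induced characters Kawanaka characters as well.

\begin{lem}\label{small}
Let $H$ be an elementary abelian $2$-group, or the centraliser of an element
in $\fS_3$, $\fS_4$ or $\fS_5$. Let $R$ be a Sylow $p$-subgroup of $H$, and
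$k$ the number of classes of $p$-elements of $H$. Then there are
$\tau_1,\ldots,\tau_k\in\Irr(R)$ and
$\varphi_1,\ldots,\varphi_k\in\Irr(H)$ such that the matrix
$(\langle\varphi_i|_R,\tau_j\rangle)$ is unitriangular.
\end{lem}

\begin{proof}
If $H$ has a normal $p$-complement, take all of $\Irr(R)$ and their
inflations. Otherwise $H$ is $\fS_n$ or $\fS_2\times\fS_3$. Let $v$ be the
reflection character of $\fS_n$ or of $\fS_3$, respectively. If $p$ is odd,
then $|R|=p$ and $k=2$. Take $\varphi=1,v$, and for $\tau$ the trivial
character and a non-trivial one. If $p=2$, then $n=4$ or $5$, the group $R$
is dihedral of order $8$, and $k=4$. The restriction of $v$ to $R$ has
exactly one non-trivial linear constituent $\epsilon$, and
$\epsilon\neq\sgn$. Take $\varphi=1,\sgn,v,v\sgn$ and
$\tau=1,\sgn,\epsilon,\epsilon\sgn$.
\end{proof}

\begin{thm}\label{main}
Let $G$ be a connected reductive group over $\F_q$ with connected center,
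where $q$ is any power of any prime $p$. Let $n$ be the number of unipotent
classes of $G^F$. Then there are Kawanaka characters
$\gamma_1,\ldots,\gamma_n$ and irreducible characters
$\rho_1,\ldots,\rho_n$ of $G^F$ such that the matrix
$(\langle\rho_i,\gamma_j\rangle)$ is unitriangular. In particular,
$\gamma_1,\ldots,\gamma_n$ form a $\Z$-basis of the $\Z$-module of
unipotently supported virtual characters of $G^F$.
\end{thm}

\begin{proof}
The map $G^F\to G_{\mathrm{ad}}^F$ is surjective, with a central kernel of
order prime to $p$. It induces a bijection on unipotent classes, and the
scalar products in question are unchanged if we inflate the $\rho_i$. The
assertion is also compatible with direct products. So we may assume that
$G$ is simple of adjoint type, as in Section~2.

We claim that, for each $\cO\in\Omega_p$, there are $k_p(\cG_\cO)$ Kawanaka
characters attached to $\cO$, and as many members of $\cS_\cO$, with a
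unitriangular matrix of scalar products.

{\em Cases} (I) {\em and} (II). By Proposition~\ref{stab},
Theorem~\ref{bij} applies, and $A\cong\cG_\cO$. Each $\xi_a$ extends to a
character $\tilde\xi_a$ of $N^{aF}$. If $A$ is abelian, this is because
$d_\chi=1/n_\rho=1/|A|$. If $A=\fS_3$, it is because all Sylow subgroups of
$C_A(a)$ are cyclic. If $A=\fS_4$ or $\fS_5$, then $\cO$ is distinguished,
$h=0$ and $N=A\times Z$.

So $\cS_\cO$ consists of characters $\rho_{a,\varphi}$, where $a$ runs over
the classes of $A$ and $\varphi\in\Irr(C_A(a))$, with
$\Wh\rho_{a,\varphi}=\tilde\xi_a\otimes\varphi$. Let $\lambda_a\in\Xs^F$
represent the form $a$. A Sylow $p$-subgroup $R$ of $C_{\lambda_a}^F$ maps
isomorphically onto one of $C_A(a)$, because $C^\circ$ is a torus. For
$\tau\in\Irr(R)$, the character $\tilde\xi_a\otimes\tau$ of $RU_1^F$ is
irreducible. Let $\gamma_{a,\tau}$ be the induced Kawanaka character. By
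Frobenius reciprocity,
\[ \langle\rho_{a',\varphi},\gamma_{a,\tau}\rangle=
\left\{\begin{array}{cl}\langle\varphi|_R,\tau\rangle&\quad
\mbox{if $a'=a$},\\ 0&\quad\mbox{otherwise}.\end{array}\right.\]
Now apply Lemma~\ref{small} to each group $C_A(a)$.

{\em Case} (III). The family consists of one unipotent character $\rho$. We
have $h=0$ and $|A|\leq2$, and $C^\circ$ is the center of $M$. So every
$\chi$ is linear, with $d_\chi=1/|A|$. By \eqref{dim} and Lemma~\ref{one},
some $\chi$ occurs in $\Wh\rho$ exactly once. The Harish-Chandra
restriction of $\rho$ to $M^F$ is a sum of unipotent characters, so
$C^{\circ F}$ acts trivially on it. Hence the constituents of $\Wh\rho$ on
a given form are determined by their restrictions to $R$. The Kawanaka
character induced from the restriction of $\chi$ to $RU_1^F$ contains
$\rho$ exactly once.

{\em Case} (IV). Here $h=0$, and $C=A$ is a subquotient of $\fS_3$. The
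family has four members, each with $n_\rho=2$. By \eqref{dim}, $|A|$ is
even. If $|A|=2$, we argue as in case (I). Suppose that $A=\fS_3$, and let
$r$ be a transposition. Then $d_\chi=1/2$ for the characters on the form
$r$, $d_\chi=1/6$ for the two linear characters on the form $1$, and
$d_\chi=1/3$ otherwise. By \eqref{dim} and Lemma~\ref{one}, each $\Wh\rho$
is of one of two kinds:
\begin{itemize}
\item a single character on the form $r$;
\item a linear character on the form $1$, plus one $\chi$ with
$d_\chi=1/3$.
\end{itemize}
The absolute values of $\Wh\rho$ at the points $(r,r)$ and $(1,r)$ of
$\cC(A)$ are $1,0$ for the first kind and $0,1$ for the second. The
operator $\Sh$ interchanges these points and is unitary on the span of
$\cS_\cO$. So $\sum_\rho|\Wh\rho|^2$ has the same value at both, and both
kinds occur. Take one character of each kind. Take the Kawanaka character
of the form $r$, where $R=1$, and that of the form $1$ on which $R=\Z/3$
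acts trivially. The matrix of scalar products is the identity, and
$k_3(\cG_\cO)=2$. The claim is proved.

Order $\Omega_p$ by increasing dimension. By Corollary~\ref{vanish}(a), a
member of $\cS_{\cO'}$ is orthogonal to all Kawanaka characters attached to
$\cO$ whenever $\cO'$ precedes $\cO$. So the full matrix is block
triangular with unitriangular diagonal blocks. By
Proposition~\ref{select}(b), it has size $n$.

The last assertion follows as in \cite[Lemma~4.2]{GH}. The $\gamma_j$ are
induced from $p$-subgroups, so they are unipotently supported. Being
linearly independent, they span all unipotently supported class functions.
The coefficients of a virtual character are obtained from its scalar
products with the $\rho_i$ by inverting a unitriangular integer matrix.
\end{proof}

\begin{cor}
Keep the notation of Theorem~\ref{main}. Let $f$ be a virtual character of
$G^F$, or a Brauer character modulo a prime different from $p$. Then there
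are unique integers $a_1,\ldots,a_n$ such that $f(u)=\sum_ia_i\rho_i(u)$
for all unipotent $u\in G^F$.
\end{cor}

\begin{proof}
The restriction of $f$ to any $p$-subgroup is a virtual character. So the
numbers $\langle f,\gamma_j\rangle$, which only involve unipotent elements,
are integers. By Theorem~\ref{main}, there are unique integers $a_i$ for
which $f-\sum_ia_i\rho_i$ is orthogonal to every $\gamma_j$. This is
equivalent to its vanishing at all unipotent elements.
\end{proof}

\end{document}
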